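\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Cc}{\mathbb C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\pp}{\mathsf p}
\newcommand{\mm}{\mathsf m}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{defi}{Definition}

\title[]{Chaos and Universal Dynamics in Nernst-Planck-Navier-Stokes Systems}
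\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Nernst-Planck-Navier-Stokes and Nernst-Planck-Stokes systems for two ionic species in an arbitrary smooth bounded domain of $\Rr^d$, $d=2,3$, with arbitrary positive physical parameters and no external sources. We prove that time independent Dirichlet data can produce chaos. For every $n$ there is an open set of smooth data for which the system has an attracting invariant manifold with positive topological entropy, on which every solution has at least $n$ positive Lyapunov exponents. More generally, the product of any smooth flow on a closed manifold with a fast rotation of a circle occurs on an attracting invariant manifold, up to a rescaling of time and an arbitrarily small error.
\end{abstract}

\maketitle

\section{Introduction}
We consider a binary electrolyte, with ions of valence $\pm1$, that fills a smooth, bounded, connected domain $\Omega\subset\Rr^d$, $d=2,3$. The concentrations $c_1,c_2$ obey the Nernst-Planck equations
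\be\label{np}
\begin{aligned}
\pa_tc_1+u\cdot\na c_1&=D_1\div(\na c_1+c_1\na\Phi)\\
\pa_tc_2+u\cdot\na c_2&=D_2\div(\na c_2-c_2\na\Phi),
\end{aligned}
\ee
the potential $\Phi$ is determined from the charge density $\rho$ by
\be\label{pois}
-\epsilon\D\Phi=c_1-c_2=\rho,
\ee
and the velocity $u$ solves
\be\label{nse}
\pa_tu+\iota\,u\cdot\na u-\nu\D u+\na p=-K\rho\na\Phi,\qquad\div u=0.
\ee
The diffusivities $D_i$, permittivity $\epsilon$, viscosity $\nu$ and coupling constant $K$ are positive. The choice $\iota=1$ gives the Nernst-Planck-Navier-Stokes (NPNS) system, and $\iota=0$ gives the Nernst-Planck-Stokes (NPS) system. The only forcing is through smooth, time independent boundary data,
\be\label{BC}
{c_i}_{|\pa\Omega}=\gamma_i>0,\qquad\Phi_{|\pa\Omega}=W,\qquad u_{|\pa\Omega}=0.
\ee

Under equilibrium boundary conditions a free energy decreases, and in two dimensions all solutions converge to Boltzmann states \cite{bothe,ci}. Far from equilibrium, simulations and experiments show instabilities \cite{rz,lin} followed by chaotic motion \cite{dns,dam,posner}, even when fluid inertia is negligible. This behavior is a principal motivation for the analysis of \eqref{np}--\eqref{BC}.

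For the conditions \eqref{BC}, strong solutions of NPS are global in three dimensions \cite{cil}. Constantin, Ignatova and Lee \cite{NPS} constructed steady states for arbitrary data, found an absorbing ball, and proved that weak one dimensional currents are globally stable. Lee \cite{lee} obtained a finite dimensional global attractor for NPS, and pointed out that there is no rigorous qualitative picture of the dynamics after the onset of instability. Further stability theorems are in \cite{lee2,pw}. To our knowledge, the existence of chaotic solutions has not been proved for any domain or any values of the parameters.

In Section \ref{main}, Theorem \ref{thm1}, we show that the boundary data alone can generate every finite dimensional flow, up to a circle factor and a small error, on an attracting invariant manifold. This holds in every domain and for all values of $D_i,\epsilon,\nu,K$. Corollary \ref{cor1} deduces robust attracting chaos with arbitrarily many unstable directions. Since $\iota=0$ is allowed, this chaos does not come from the Navier-Stokes nonlinearity.

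Realizing arbitrary vector fields on invariant manifolds of parabolic equations is a method due to Pol\'a\v cik \cite{pol}. The closest results for fluids are those of Vakulenko \cite{vak1,vak2} on Marangoni and Boussinesq convection, where interior heat sources and coefficients of the equations are adjusted. Positive entropy for the Navier-Stokes equations on tori was recently established in \cite{nschaos}. In our problem the equations are fixed and there are no interior controls.

The proof has three parts. In Section \ref{waves} we show that resonant three wave systems are universal. The idea of seeking chaos near several simultaneous oscillatory instabilities goes back to \cite{rt,vr}. The reduction of polynomial fields to quadratic ones is classical \cite{kerner}, and its implementation with fast variables is in the spirit of \cite{vak1}. In Section \ref{ohm}, which contains the main new construction, we produce prescribed resonances in the Ohmic model of electrohydrodynamics \cite{hm,lin}. A small electrode reads the salt flux $s$ at one boundary point and drives a flow proportional to $s^2$. This flow stirs a background salt distribution and so changes $s$. We prove that the transfer function of this scalar feedback loop can be approximately prescribed by the boundary concentration. In Section \ref{debye} we transfer the resonances to \eqref{np}--\eqref{BC} by taking large concentrations, that is, a small Debye length.

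\subsection{Notation}
The letter $C$ stands for constants that do not depend on the small parameter under discussion. We write $\|\cdot\|_a$ for the $L^a$ norm, $a'$ for the conjugate exponent, and $\langle\cdot,\cdot\rangle$ for the bilinear pairing. The Leray projection is $\mathbb P$, the Stokes operator is $A$, and $V$ is the space of divergence free fields in $H^1_0$. We set $S^1=\Rr/2\pi\mathbb Z$ and
\[
\Sigma=\{\lambda\in\Cc\,|\,|\arg\lambda|\le3\pi/4\}\cup\{0\}.
\]
For a finite set $\cK=-\cK\subset\mathbb Z\setminus\{0\}$, we denote by $\Cc_\cK$ the real vector space of families $(z_k)_{k\in\cK}$ with $z_{-k}=\bar z_k$. It carries the rotations $R_\phi z=(e^{ik\phi}z_k)$, with generator $J$.

\section{Universality and Chaos}\label{main}
The system \eqref{np}--\eqref{BC} is semilinear parabolic. It defines a smooth local semiflow on the triples $(c_1,c_2,u)\in H^1\times H^1\times V$ with the given boundary values \cite{henry}. We call a compact invariant manifold \emph{$m$-normally attracting} if it is $m$-normally hyperbolic \cite{hps} and has no unstable normal directions.

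\begin{thm}\label{thm1}
Let $\Omega\subset\Rr^d$, $d=2,3$, be a smooth, bounded, connected domain, let $D_1,D_2,\epsilon,\nu,K>0$, and let $\iota\in\{0,1\}$. Let $X$ be a smooth vector field on a closed manifold $M$, and let $m\ge1$ and $\eta>0$. Then there are smooth data \eqref{BC}, with $\gamma_1=\gamma_2$, for which \eqref{np}--\eqref{nse} has a compact $m$-normally attracting invariant manifold $\cM$ with the following properties.
\begin{enumerate}[(I)]
\item $\cM$ consists of smooth solutions with positive concentrations, and it attracts a neighborhood of itself exponentially.
\item There are constants $t_0>0$ and $\mu\in(0,\eta)$, and a $C^{m+1}$ diffeomorphism of $M\times S^1$ onto $\cM$, such that in the time $\tau=t/t_0$ the dynamics on $\cM$ is
\be\label{red}
\frac{dy}{d\tau}=X(y)+X_1(y,\phi),\qquad\frac{d\phi}{d\tau}=\frac1\mu+X_2(y,\phi),\qquad\|X_1\|_{C^m}+\|X_2\|_{C^m}<\eta.
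\ee
\end{enumerate}
\end{thm}

\begin{cor}\label{cor1}
Fix $\Omega$, the physical parameters, $\iota$ and $n\ge1$. There is a nonempty open set of smooth data $(\gamma_1,\gamma_2,W)$ for which the system has an attracting invariant manifold of dimension $2n+2$ such that the flow on it has positive topological entropy and every solution on it has at least $n$ positive Lyapunov exponents. There is another such open set of data for which the system has at least $n$ stable nonconstant time periodic solutions.
\end{cor}

\begin{rem}
By \eqref{red}, an iterate of the return map to $\{\phi=0\}$ approximates the time one map of $X$. The global attractor of \cite{lee} contains $\cM$, so its dimension cannot be bounded in terms of the domain and the physical parameters alone. In the construction, $\gamma_1$ is large and has small relative oscillation.
\end{rem}

\begin{rem}
The data are large and are designed on several length scales, and $\cM$ is a local attractor near a steady state. We do not prove chaos for the piecewise constant data used in membrane simulations, and we do not remove the factor $S^1$.
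\end{rem}

The theorem follows from two propositions. The first is about the three wave systems
\be\label{3w}
\dot z_k=\Lambda_kz_k+\alpha_k\sum_{j+l=k}z_jz_l,\qquad z,\Lambda,\alpha\in\Cc_\cK,\quad\alpha_k\ne0.
\ee

\begin{prop}\label{propw}
Given $M,X,m,\eta$, there are a set $\cK$ and a polynomial vector field $\cV$ on $\Cc_\cK$, commuting with the rotations, with the following properties.
\begin{enumerate}[(I)]
\item $\cV$ has an $(m+3)$-normally attracting invariant manifold $\cM_0$, which is the image of a $C^{m+3}$ embedding $(y,\phi)\mapsto R_\phi\,\mathsf j(y)$ of $M\times S^1$. On it $\cV=(X',0)$, where $X'$ is a vector field on $M$ with $\|X'-X\|_{C^m}<\eta/2$.
\item $\cV$ is the coefficientwise limit as $\delta\to0$ of systems \eqref{3w}, with coefficients depending on $\delta$, written in rescaled variables $z_k=\delta^{n_k}\zeta_k$.
\end{enumerate}
\end{prop}

The second proposition produces the coefficients $\alpha_k$. After subtracting a steady state, our system has the form
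\[
\pa_tY=\mathcal LY+\mathcal B(Y,Y),
\]
where $-\mathcal L$ is sectorial with compact resolvent and $\mathcal B$ is symmetric and bilinear.

\begin{defi}\label{res}
Let $\alpha\in\Cc_\cK$ have nonzero entries. A family of smooth boundary data, affine in $\xi\in\Cc_\cK$, is \textbf{$(\alpha,\eta)$-resonant} if there are $\omega>0$, $r_0\in(0,1/8)$, and steady states depending continuously on $\xi\in B=\{|\xi_k|\le r_0\}$, such that the following holds for each $\xi\in B$.
\begin{enumerate}[(I)]
\item Let $\mathbb D_k=\{|\lambda-ik|\le2r_0\}$. The spectrum of $\omega^{-1}\mathcal L$ in $\{\operatorname{Re}\lambda\ge0\}\cup\bigcup_{k\in\cK}\mathbb D_k$ consists of one algebraically simple eigenvalue $\lambda_k(\xi)$ in each $\mathbb D_k$, and $|\lambda_k(\xi)-ik-\xi_k|<r_0/2$.
\item Let $\Pi_k$ be the spectral projections. The eigenvectors $\mathbf v_k=\overline{\mathbf v_{-k}}$ can be normalized so that
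\[
\Pi_k\mathcal B(\mathbf v_j,\mathbf v_l)=\omega\alpha^k_{jl}\mathbf v_k,\qquad|\alpha^k_{jl}-\alpha_k|<\eta\quad\text{for all }j,l,k\in\cK.
\]
\end{enumerate}
\end{defi}

\begin{prop}\label{propr}
For every $\cK$, $\alpha$ and $\eta>0$, the system \eqref{np}--\eqref{BC} has an $(\alpha,\eta)$-resonant family with $\gamma_1=\gamma_2$ and with positive steady concentrations.
\end{prop}

We use the following persistence theorem \cite{fen1,hps}. Under a $C^m$ small perturbation of a map or flow, an $m$-normally attracting compact invariant manifold is replaced by a $C^m$ close one. The new manifold is again $m$-normally attracting, and is the maximal invariant set in a fixed neighborhood. We now prove Theorem \ref{thm1}.

\begin{proof}
Take $\cV$ from Proposition \ref{propw}. Fix a small $\delta$, and let $\Lambda,\alpha$ be the corresponding coefficients in \eqref{3w}. Then take an $(\alpha,\eta_1)$-resonant family, with $\eta_1$ small depending on $\delta$.

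For small $\mu>0$, the map $\xi\mapsto(\xi_k-\lambda_k(\xi)+ik+\mu\Lambda_k)_k$ sends $B$ continuously into itself. By Brouwer's theorem there is $\xi^\mu$ with $\lambda_k(\xi^\mu)=ik+\mu\Lambda_k$. Along a sequence $\mu\to0$ we have $\xi^\mu\to\xi^0$. At $\xi^0$, the spectrum of $\omega^{-1}\mathcal L$ in the closed right half plane is exactly $i\cK$. Since $0$ is not an eigenvalue, the steady state is smooth in $\xi$ near $\xi^0$.

The center manifold theorem with parameters \cite[Chapter 6]{henry} gives a locally invariant, exponentially attracting manifold of any prescribed finite smoothness. In spectral coordinates, the flow on it is
\[
\omega^{-1}\dot z_k=\lambda_k(\xi)z_k+\sum_{j,l}\alpha^k_{jl}(\xi)z_jz_l+O(|z|^3).
\]
A near identity quadratic change of variables removes the terms with $j+l\ne k$. We take $\xi=\xi^\mu$, $z_k=\mu\delta^{n_k}\zeta_k$ and $\tau=\mu\omega t$, and obtain
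\be\label{avg}
\frac{d\zeta}{d\tau}=\frac1\mu J\zeta+\cV(\zeta)+\mathcal E(\zeta).
\ee
On a fixed ball containing $\cM_0$, the norm $\|\mathcal E\|_{C^{m+3}}$ is as small as we wish if $\delta$, $\eta_1$, $\mu$ are chosen small in this order.

Let $\tau_\mu$ be the multiple of $2\pi\mu$ nearest to $1$. Passing to the rotating variable $R_{-\tau/\mu}\zeta$ shows that the time $\tau_\mu$ map of \eqref{avg} is $C^{m+3}$ close to the time one map of $\cV$. It therefore has a normally attracting invariant manifold $\cM$ close to $\cM_0$. The images of $\cM$ under the flow \eqref{avg} are invariant under this map and stay near $\cM_0$. By maximality, $\cM$ is invariant under the flow.

The nearest point projection $\pi$ onto $\cM_0$ is $C^{m+2}$ and commutes with the rotations, so it maps $J\zeta$ exactly to $J\pi(\zeta)$. Using $\pi$ as a coordinate on $\cM$ gives \eqref{red}.

The center manifold attracts at a rate independent of $\mu$, while the rates of expansion and contraction along $\cM$ are $O(\mu)$. Thus $\cM$ is normally attracting in the full phase space. By parabolic regularity, the solutions on $\cM$ are smooth and are uniformly $O(\mu)$ close to the steady state. In particular their concentrations are positive.
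\end{proof}

Next we prove Corollary \ref{cor1}.

\begin{proof}
Let $X$ be the suspension flow of a hyperbolic automorphism of $\mathbb T^{2n}$ with $n$ expanding directions. By \eqref{red}, the time one map on $\cM$ is $C^1$ close to the product of the time one map of $X$ and a rotation. For small $\eta$ it therefore preserves a cone field around the $n$ dimensional unstable bundle, and it expands the vectors in the cones uniformly. This gives $n$ positive exponents along every orbit. A short curve tangent to the cones is stretched exponentially, which gives exponentially many separated orbits and hence positive entropy.

For the second statement take $M=S^1$ and $X=\sin(ny)\pa_y$. The return map then has $n$ hyperbolic attracting fixed points. Both conclusions survive small changes of the data, because normally hyperbolic manifolds of semiflows persist under $C^1$ perturbations \cite{blz}.
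\end{proof}

\section{Resonant Three Wave Systems}\label{waves}
In this section we prove Proposition \ref{propw}. We say that a class of vector fields \emph{realizes} $X$ if, for every $m$ and $\eta$, some field in the class has an $m$-normally attracting invariant $C^{m+1}$ copy of $M$ on which it is within $\eta$ of $X$ in $C^m$. Since $m$ is arbitrary, a loss of finitely many derivatives is harmless.

Besides persistence, we use Fenichel's theorem \cite{fen2}. Consider a smooth system $\dot x=f(x,y)$, $\mu\dot y=g(x,y)$. Suppose that $g=0$ on a graph $y=y_0(x)$ and that the eigenvalues of $\pa_yg$ there have negative real parts. Then, over any compact set and for small $\mu$, there is an attracting slow manifold on which the field converges in $C^m$ to $f(x,y_0(x))$. Consequently, replacing algebraic relations by stable fast variables preserves the property of realizing $X$.

\begin{proof}
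\textbf{Step 1. Polynomial fields.} Embed $M$ in $\Cc^n$ and let $\pi$ be the nearest point projection. For large $\Lambda$, the manifold $M$ is normally attracting for the field $X(\pi(x))-\Lambda(x-\pi(x))$. By the Weierstrass theorem and persistence, fields $P(x,\bar x)$ with polynomial components realize $X$.

\textbf{Step 2. Circuits.} We add a variable $x_0\in\Cc$ with
\[
\dot x_0=\Lambda(\bar x_0^2-|x_0|^2x_0).
\]
The equilibrium $x_0=1$ has eigenvalues $-\Lambda$ and $-3\Lambda$. Call a \emph{circuit} any expression built from $x_0,\dots,x_n$ by complex linear combinations and the gate $f\mapsto\bar f^2$. By polarization, $\bar f\bar g$ is a circuit whenever $f$ and $g$ are. Hence the right side of the $x_0$ equation is a circuit. At $x_0=1$ we have $\bar f\bar x_0=\bar f$, so the restrictions of circuits to $x_0=1$ are closed under conjugation and multiplication. They therefore include all polynomials. Taking $\Lambda$ large, we see that fields whose components are circuits realize $X$.

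To the $j$th gate we assign two fast variables,
\[
\mu\dot v_j=-v_j+\ell_j(x_0,\dots,x_n,w_1,\dots,w_{j-1}),\qquad\mu\dot w_j=-w_j+\bar v_j^2,
\]
where the linear form $\ell_j$ is the input of the gate. The fast system is triangular and stable, and the equations for $x_0,\dots,x_n$ become linear. We also add a small nonzero multiple of $\bar v_j\bar w_j$ to $\dot v_j$. Collecting all the variables in a vector $y$, we find that $X$ is realized by systems
\[
\dot y=\mathsf Ly+\operatorname{diag}(a)\,\mathsf Q(y).
\]
Here $\mathsf L$ is a complex matrix and the entries of $a$ are nonzero. The components of $\mathsf Q$ are $2\bar v_j\bar w_j$ in the equation for $v_j$, $\bar v_j^2$ in the equation for $w_j$, and zero in all other equations.

\textbf{Step 3. Hermitian couplings.} Rank one Hermitian matrices span all matrices over $\Cc$. We may thus write $\operatorname{diag}(a)^{-1}\mathsf L=\sum_lb_l\pi_l\pi_l^*$ with $b_l\ne0$ and column vectors $\pi_l$. We replace the system by
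\[
\dot y=\operatorname{diag}(a)\Big(\sum_l\pi_l\chi_l+\mathsf Q(y)\Big),\qquad\mu\dot\chi_l=-\chi_l+b_l\pi_l^*y.
\]
After including the $\chi_l$ in $y$, this has the form
\be\label{herm}
\dot y_\sigma=\Lambda'_\sigma y_\sigma+a_\sigma\Big(\sum_{\sigma'\ne\sigma}H_{\sigma\sigma'}y_{\sigma'}+\mathsf Q_\sigma(y)\Big),\qquad H=H^*,\quad a_\sigma\ne0.
\ee
By persistence we may assume that all off diagonal entries of $H$ are nonzero. We fix such a system with the required accuracy and smoothness. On its invariant manifold, $x_0$ is close to $1$.

\textbf{Step 4. Choice of frequencies.} Number the variables by $\sigma=1,2,\dots$. We give $y_\sigma$ the frequency $k_\sigma=10^\sigma$, except that $w_j$ receives $-2$ times the frequency of $v_j$. Then $k_\sigma\equiv1\pmod3$. Comparing coefficients of powers of $10$ shows two facts. First, three of these frequencies, with repetitions allowed, sum to zero only for the triples $(v_j,v_j,w_j)$. Second, the nonzero differences $k_\sigma-k_{\sigma'}$ are distinct. These differences are multiples of $30$.

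Call the positive differences \emph{pump} frequencies, and let $3N$ be the largest. Call the other multiples of $3$ in $[3,3N]$ \emph{clock} frequencies. Let $\cK$ consist of the clock frequencies, the pump frequencies, the $k_\sigma$, and their negatives. Each $k=3n$ with $2\le n\le N$ is a sum of two clock frequencies, either $(k-3)+3$ or $(k-6)+6$. Let $N_k\ge1$ be the number of ordered representations of $k$ as such a sum, and let $\sum'$ denote summation over them.

We put $z_{3n}=\delta^n\zeta_{3n}$ for clock frequencies, and $z_k=\delta^{N+3}\zeta_k$ for pump frequencies and for $k=k_\sigma$. Then
\[
\sum_{j+l=3}z_jz_l=\delta^3\big(2\zeta_6\bar\zeta_3+O(\delta)\big),\qquad
\sum_{j+l=3n}z_jz_l=\delta^n\Big({\sum}'\zeta_j\zeta_l+O(\delta)\Big),\quad2\le n\le N.
\]
Considering residues modulo $3$, and writing $y_\sigma=\zeta_{k_\sigma}$, we also have the exact identity
\[
\sum_{j+l=k_\sigma}z_jz_l=\delta^{2N+6}\Big(2\sum_{\sigma'\ne\sigma}\zeta_{k_\sigma-k_{\sigma'}}y_{\sigma'}+\mathsf Q_\sigma(y)\Big).
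\]
Take each $\alpha_k$ to be a suitable nonzero constant times a power of $\delta$. As $\delta\to0$, the system \eqref{3w} then converges to the field $\cV$ given by
\be\label{V}
\begin{aligned}
\dot\zeta_3&=\Lambda(\zeta_3-\zeta_6\bar\zeta_3),\qquad\dot\zeta_6=3\Lambda(\zeta_3^2-\zeta_6),\\
\dot\zeta_k&=\Lambda\Big(\frac{\zeta^*_k}{N_k}{\sum}'\zeta_j\zeta_l-\zeta_k\Big),\qquad k=9,12,\dots,3N,\\
\dot y_\sigma&=\Lambda'_\sigma y_\sigma+a_\sigma\Big(2\sum_{\sigma'\ne\sigma}\zeta_{k_\sigma-k_{\sigma'}}y_{\sigma'}+\mathsf Q_\sigma(y)\Big).
\end{aligned}
\ee
Here $\zeta^*_k=1$ for clock frequencies, $\zeta^*_{k_\sigma-k_{\sigma'}}=H_{\sigma\sigma'}/2$, and $\Lambda>0$ is at our disposal.

The first two lines of \eqref{V} form a closed system with the circle of equilibria $R_\phi\zeta^*$. At $\zeta^*$, the linearization of the first line acts on real and imaginary parts by
\[
\Lambda\begin{pmatrix}0&-1\\6&-3\end{pmatrix}\quad\text{and}\quad\Lambda\begin{pmatrix}2&-1\\6&-3\end{pmatrix},
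\]
and the second line is triangular with diagonal $-\Lambda$. Apart from one zero eigenvalue along the circle, all eigenvalues have real part at most $-\Lambda$. Over $\zeta^*$, the last line of \eqref{V} is \eqref{herm}.

For large $\Lambda$, the union of the rotations of the invariant manifold of \eqref{herm} is therefore normally attracting for $\cV$. It is an embedded copy of $M\times S^1$, because $\zeta_3$ determines $\phi$ modulo $2\pi/3$, and $x_0$ distinguishes the three remaining possibilities.
\end{proof}

\section{The Ohmic System}\label{ohm}
In this section we study
\be\label{O}
\begin{aligned}
\pa_t\theta+u\cdot\na\theta&=D\D\theta\\
\pa_tu+\iota\,u\cdot\na u-\nu\D u+\na p&=(E\cdot\na\theta)E,\qquad\div u=0,
\end{aligned}
\ee
with $\theta=\theta_b$ and $u=0$ on $\pa\Omega$. Here $D>0$, the function $\theta_b$ is harmonic, and $E$ is the gradient of a harmonic function.

\begin{prop}\label{propo}
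For every $\cK$, $\alpha$ and $\eta>0$, there are a smooth field $E$ as above and an $(\alpha,\eta)$-resonant family of data $\theta_b$ for \eqref{O}.
\end{prop}

All the quantities in Definition \ref{res} come from a single stationary problem. Let $\mathbb A$ be the commutative algebra with basis $1,\mathsf e_1,\mathsf e_2,\mathsf e_3=\mathsf e_1\mathsf e_2$ and relations $\mathsf e_1^2=\mathsf e_2^2=0$. Given $\lambda^1,\lambda^2,\lambda^3\in\Sigma$, put $\lambda^0=0$. We look for $\mathbb A$-valued solutions $Y_0+\sum Y_j\mathsf e_j$, with $\pa_t$ replaced by multiplication of $Y_j$ by $\lambda^j$, and with the boundary data carried by $Y_0$. The equations then say that $Y_0$ is a steady state and that
\[
(\lambda^1-\mathcal L)Y_1=0,\qquad(\lambda^2-\mathcal L)Y_2=0,\qquad(\lambda^3-\mathcal L)Y_3=2\mathcal B(Y_1,Y_2).
\]
If $Y_1=\mathbf v_j$ and $Y_2=\mathbf v_l$, then
\be\label{residue}
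\operatorname*{Res}_{\lambda^3=\omega\lambda_k}Y_3=2\omega\alpha^k_{jl}\mathbf v_k.
\ee

We choose coordinates $x=(x_1,x')$ such that $0\in\pa\Omega$ and $\Omega\subset\Rr^d_+=\{x_1>0\}$. An interior tangent ball shows that
\be\label{sliver}
x_1\le C|x|^2\quad\text{on }\Rr^d_+\setminus\Omega.
\ee
Let $\cG_\lambda=(\lambda-D\D)^{-1}$, with Dirichlet conditions, and $\cS_\lambda=(\lambda+\nu A)^{-1}\mathbb P$. We use the same symbols for their kernels. The following classical estimates hold for $\lambda\in\Sigma$ and $1<a<\infty$ (see \cite{fs,tanabe,sol}):
\begin{gather}
|\lambda|\|v\|_a+\|v\|_{W^{2,a}}\le C\|f\|_a\quad\text{for }v=\cG_\lambda f\text{ or }v=\cS_\lambda f,\label{Lp}\\
|\na_x\cG_\lambda(x,y)|\le C|x-y|^{1-d}e^{-|\lambda|^{1/2}|x-y|/C},\label{GK}\\
|\na_y^j\cS_0(x,y)|\le C|x-y|^{2-d-j}\ \ (j=1,2),\qquad|\cS_0(x,y)|\le C|y||x-y|^{1-d}.\label{SK}
\end{gather}
The last bound follows by integrating the gradient bound from the boundary. Both operators are symmetric, and they act on distributions by duality.

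Finally, let $\mathcal H$ be the space of real functions
\[
h(x)=\int_{\Rr^{d-1}}e^{-|k|x_1+ik\cdot x'}\hat h(k)\,dk,\qquad\hat h\in C_c^\infty(\Rr^{d-1}\setminus\{0\}).
\]
These functions are harmonic on $\Rr^d$. They decay rapidly in $\Rr^d_+$, as do their derivatives. The space $\mathcal H$ is invariant under dilations and under $x\cdot\na$.

\subsection{The Transfer Function}
Fix a vector $\kappa\perp e_1$ and an integer $Q\ge d$. Define a flow $\mathbf g_\lambda$ and a Poisson kernel $P_\lambda$ by
\[
\langle\mathbf g_\lambda,f\rangle=\kappa\cdot\pa_1(\cS_\lambda f)(0),\qquad P_\lambda(y)=\pa_{x_1}\cG_\lambda(0,y).
\]
For smooth $h$ with $|\na h|\le C|x|^Q$, the \emph{transfer function} is
\be\label{T}
T_h(\lambda)=-\int_\Omega P_\lambda\,\mathbf g_\lambda\cdot\na h\,dx=-\kappa\cdot\pa_1\cS_\lambda(P_\lambda\na h)(0).
\ee
It is linear in $h$ and in $\kappa$. By \eqref{Lp} and \eqref{GK}, it is bounded and continuous on $\Sigma$, and holomorphic in the interior.

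Let $\mathcal A$ be the space of functions that are holomorphic on the Riemann sphere except at $-1$, are real on the real axis, and vanish at $0$ and at $\infty$.

\begin{lemma}\label{filter}
Let $\kappa\ne0$, $T^1,\dots,T^n\in\mathcal A$ and $\eta'>0$. There are $\omega>0$ and functions $h^j\in\mathcal H$ with $|\na h^j|\le C|x|^Q$ such that $|T_{h^j}(\omega\lambda)-T^j(\lambda)|<\eta'$ for all $\lambda\in\Sigma$.
\end{lemma}

\begin{proof}
\textbf{Step 1. Reduction to the half space.} Let $h\in\mathcal H$ with $|\na h|\le C|x|^Q$, and let $h_R=R^{d-1}h(\cdot/R)$. Then $T_{h_R}(\lambda/R^2)$ is the transfer function of $h$ in the domain $\Omega/R$. The bounds \eqref{GK} and \eqref{SK} are invariant under this dilation. So are the bounds
\be\label{inv}
\|\na^2v\|_{2d}+|\lambda|^{1/4}\|\na v\|_\infty\le C\|f\|_{2d},\qquad|\lambda|^{1/2}\|v\|_2+\|\na v\|_2\le C\||x|f\|_2
\ee
for $v=\cG_\lambda f$ or $\cS_\lambda f$. They follow from \eqref{Lp}, and from the energy identity and Hardy's inequality in $\Rr^d_+$.

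Suppose that $R_n\to0$, $\lambda_n\to\lambda$, and $f_n\rightharpoonup f$ with $|f_n|\le C(1+|x|)^{-2d}$. By \eqref{inv}, the solutions $v_n$ in $\Omega/R_n$ are bounded in $\dot H^1_0(\Rr^d_+)$, and in $C^{1,1/2}$ near the origin. They converge weakly to the unique finite energy solution $v$ in the half space, and $\na v_n(0)\to\na v(0)$.

For the Laplacian this shows that $P_{\lambda_n}$ converges weakly to the half space kernel $P^+_\lambda$. We then apply it to the Stokes system with $f_n=P_{\lambda_n}\na h$. For large $\lambda$, \eqref{inv} gives the uniform bound $C|\lambda|^{-1/4}$. Hence
\be\label{half}
T_{h_R}(\lambda/R^2)\to F_h(\lambda)\quad\text{uniformly on }\Sigma\text{ as }R\to0,
\ee
where $F_h$ is the transfer function of $h$ in $\Rr^d_+$. Moreover,
\be\label{Fb}
F_{h_R}(\lambda)=F_h(R^2\lambda),\qquad|F_h(\lambda)|\le C|\lambda|^{-1/4},\qquad|F_h(\lambda)-F_h(0)|\le C|\lambda|^{1/2}.
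\ee
To prove the last bound we may assume $|\lambda|\le1$. The explicit half space kernel satisfies $|P^+_\lambda-P_0^+|\le C|\lambda|^{1/2}|x|^{2-d}$. Also $\cS_\lambda f-\cS_0f=-\lambda\cS_\lambda\cS_0f$, and \eqref{SK} bounds $\cS_0f$ in $L^{2d}$. By \eqref{inv}, this difference has gradient $O(|\lambda|^{3/4})$.

\textbf{Step 2. There is $h$ with $F_h(0)\ne0$.} In the half space, $P_0$ and $\mathbf g_0$ are nonzero multiples of
\[
\frac{x_1}{|x|^d}\quad\text{and}\quad\frac{x_1(\kappa\cdot x)\,x}{|x|^{d+2}},
\]
the Poisson kernels of the Laplace and Stokes equations \cite[Chapter IV]{galdi}. After an integration by parts in polar coordinates, $F_h(0)$ is a nonzero multiple of
\[
\int_0^\infty b^{-d}I_h(b)\,db,\qquad I_h(b)=\int_{\{|y|=1,\,y_1>0\}}y_1^2(\kappa\cdot y)h(by)\,dS.
\]
Take $h^0=\int\chi(|k|)(\kappa\cdot k)\sin(k\cdot x')e^{-|k|x_1}dk$, where $\chi\ge0$ is a nonzero bump function supported in $(1,2)$. The Taylor term of $h^0$ of degree $d-1$ is a nonzero multiple of $x_1^{d-2}(\kappa\cdot x)$. So the coefficient of $b^{d-1}$ in $I_{h^0}$ is nonzero. Set
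\[
h^1=\prod_{0\le j\le Q,\ j\ne d-1}(x\cdot\na-j)\,h^0,\qquad h=(x\cdot\na-d+1)h^1.
\]
Then $h\in\mathcal H$ and $|\na h|\le C|x|^Q$. Furthermore $I_{h^1}(b)=c\,b^{d-1}+O(b^{Q+1})$ with $c\ne0$, and $b^{-d}I_h=(b^{1-d}I_{h^1})'$. The integral above equals $-c$.

\textbf{Step 3. Completeness of dilates.} We argue as in Wiener's Tauberian theorem. Let $F(\lambda)=F_h(\lambda)-F_h(2\lambda)$, with $h$ from Step 2. Since $F_h(0)\ne0=F_h(\infty)$, the function $F$ is not identically zero. By \eqref{Fb} it vanishes like a power at $0$ and at $\infty$. Its Mellin transform $\tilde F(y)=\int_0^\infty F(b)b^{-iy}\,db/b$ is thus real analytic, with isolated zeros.

Let $\mathsf n$ be a finite measure on $\pa\Sigma\setminus\{0\}$ with $\int F(b\lambda)\,d\mathsf n(\lambda)=0$ for all $b>0$. We multiply by $b^{-iy}$, integrate against $db/b$, and rotate the contour. This gives $\tilde F(y)\int\lambda^{iy}d\mathsf n=0$. By continuity, $\int\lambda^{iy}d\mathsf n=0$ for every real $y$.

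For $T\in\mathcal A$, a rotation of the contour gives $|\tilde T(y)|\le Ce^{-7\pi|y|/8}$. Hence $T(\lambda)=\frac1{2\pi}\int\tilde T(y)\lambda^{iy}dy$ with uniform convergence on $\Sigma\setminus\{0\}$, and $\int T\,d\mathsf n=0$. By the Hahn-Banach theorem and the maximum principle, $T$ is a uniform limit on $\Sigma$ of linear combinations of dilates of $F$. By conjugation symmetry, the coefficients may be taken real. By \eqref{Fb}, each such combination is $F_{h'}$ for an admissible $h'$. The lemma follows from \eqref{half}, with $\omega=R^{-2}$.
\end{proof}

\subsection{A Small Electrode}
Fix a small $\beta>0$ and an integer $Q\ge4/\beta$, and define $q\in(d,2d)$ by $d/q=1-\beta$. For $\Psi\in\mathcal H$ and small $r>0$, set
\[
\pp=r^{1/4},\qquad\mm=\pp\,r^{d-2},\qquad\Gamma=\frac1{\pp\mm},\qquad E=\Big(\frac\pp{r^3}\Big)^{1/2}(\na\Psi)\Big(\frac xr\Big),\qquad\cF\theta=(E\cdot\na\theta)E.
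\]
The number $\pp$ is the P\'eclet number at the electrode. We write $a\preceq b$ if $a\le Cr^{-N\beta}b$, where $N$ is an absolute constant. Only finitely many values of $N$ occur, and $\beta$ is chosen so small that $N\beta<1/30$ for all of them. We use the quantities
\[
[\theta]=\sup_\Omega\,(1+|x|/r)^{-Q}|\na\theta|,\qquad\|u\|_*=\|u\|_q+r^{2-d}\|u\|_{q'}.
\]
Uniformly for $\lambda\in\Sigma$, we have
\be\label{basic}
\|\na\cG_\lambda f\|_\infty\le C\|f\|_q,\qquad\|\cS_\lambda\cF\theta\|_*\preceq\pp[\theta],\qquad\|\cS_\lambda\div(u\otimes\tilde u)\|_*\le C\|u\|_*\|\tilde u\|_*.
\ee
The first bound is \eqref{Lp}, and the other two follow by duality. Indeed, $\cS_\lambda$ maps $L^q$ to $W_0^{1,\infty}$, and it maps $L^{q'}$ to $W_0^{1,a'}$, where $1/a=1/q+1/d\ge2/q$. We combine this with Hardy's inequality and with
\[
\big\||x||E|^2(1+|x|/r)^Q\big\|_1\le C\mm,\qquad\big\||x||E|^2(1+|x|/r)^Q\big\|_a\le C\pp r^{-\beta}.
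\]

Let $\cT$ be the space of fields $v\in C^{1,1/2}(\bar\Omega)$ with $v=0$ on $\pa\Omega$ and $\div v(0)=0$. It contains $W^{2,2d}\cap V$. For $v\in\cT$, the vector $\tau_v=\pa_1v(0)$ is orthogonal to $e_1$, and $\na(v-x_1\tau_v)=O(|x|^{1/2})$. Therefore
\be\label{far}
|\langle\cF\theta,v\rangle|+r^{-1/2}|\langle\cF\theta,v-x_1\tau_v\rangle|\le C\mm[\theta]\|v\|_\cT.
\ee

The leading response of the electrode cancels. By Plancherel's theorem, $\int\pa_1\Psi\,\na_{x'}\Psi\,dx'=0$ for each $x_1$, since the integrand in Fourier variables is odd. With \eqref{sliver}, this gives $|\langle\cF x_1,x_1\tau\rangle|\le C\mm r|\tau|$ for $\tau\perp e_1$. Now let $w\in W^{2,2d}$ be a constant multiple of $x_1$ on $\pa\Omega$, and let $s=\pa_1w(0)$. Then $[w-sx_1]\le Cr^{1/2}\|w\|_{W^{2,2d}}$. Consequently, for unit $\tau\perp e_1$,
\be\label{cancel}
|\langle\cF w,x_1\tau\rangle|+\|\cF w\|_{\cT^*}\le C\mm r^{1/2}\|w\|_{W^{2,2d}}.
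\ee

The next order of the response is described by
\[
U=\cS_0\cF x_1,\qquad\Theta_\tau=\cG_0\div\big(x_1(E\cdot\tau)E\big),\qquad\kappa_r\cdot\tau=\Gamma\int_\Omega U_1(\Theta_\tau+\iota\,U\cdot\tau)\,dx.
\]
The last formula, for all $\tau\perp e_1$, defines a vector $\kappa_r\perp e_1$. By \eqref{cancel} and duality,
\be\label{Uw}
\|U\|_{(2d)'}+\|\Theta_\tau\|_{(2d)'}\le C\mm r^{1/2}\qquad(|\tau|=1).
\ee

\begin{lemma}\label{kappa}
There is $\Psi\in\mathcal H$ such that $\kappa_r\to\kappa\ne0$ as $r\to0$.
\end{lemma}

\begin{proof}
The functions $(r/\pp)U(r\,\cdot)$ and $(r/\pp)\Theta_\tau(r\,\cdot)$ solve, in $\Omega/r$ and with zero boundary values,
\be\label{cell}
-\nu\D U^++\na p=\pa_1\Psi\na\Psi,\quad\div U^+=0,\qquad-D\D\Theta^+=\div(x_1\pa_\tau\Psi\na\Psi).
\ee
They converge weakly in $\dot H^1_0(\Rr^d_+)$ to the half space solutions. The energy identities show that the convergence is strong. By \eqref{Uw} they are bounded in $L^{(2d)'}$, so by the Gagliardo-Nirenberg inequality they converge in $L^2$. Hence
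\[
\kappa_r\cdot\tau\to\kappa\cdot\tau=\int_{\Rr^d_+}U_1^+(\Theta^++\iota\,U^+\cdot\tau)\,dx.
\]

Fix a unit vector $\tau$. The limit is a quartic form in $\Psi$, and it suffices to show that its complexification is not zero. Take $\Psi=\psi+b\chi$, where $\hat\psi,\hat\chi\ge0$ are bump functions concentrated near $\tau$ and $-3\tau$. The coefficient of $b$ is the integral of a symbol against $\hat\psi(k_1)\hat\psi(k_2)\hat\psi(k_3)\hat\chi(k_4)$ over $\sum k_j=0$. The symbol is continuous there, because the pairwise sums of the $k_j$ stay away from zero. It is therefore enough to evaluate it on the plane waves
\[
\psi=e^{-x_1+iy},\qquad\chi=e^{-3x_1-3iy},\qquad y=\tau\cdot x.
\]

At order $b^0$ the force is the gradient $-\psi\na\psi$, and the scalar source is $-i\psi^2$. So
\[
U^+=0,\qquad\Theta^+=-\frac i{4D}\,x_1e^{-2x_1+2iy}.
\]
At order $b$ the force is $-2\chi\na\psi$ modulo a gradient, and its curl is $12ie^{-4x_1-2iy}$. Solving the biharmonic equation for the stream function gives
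\[
U_1^+=\frac1{6\nu}(e^{-2x_1}-1+2x_1)e^{-2x_1-2iy}.
\]
The term containing $\iota$ is $O(b^2)$. The coefficient of $b$, per unit area, is thus
\[
-\frac i{24\nu D}\int_0^\infty x_1(e^{-2x_1}-1+2x_1)e^{-4x_1}\,dx_1=-\frac i{864\nu D}\ne0.\qedhere
\]
\end{proof}

We fix this $\Psi$. To control the flow away from the electrode we need a weighted estimate.

\begin{lemma}\label{weight}
Let $1/a=1/q+1/(2d)$. Suppose that $\mathcal O\in\cT^*$ coincides with $f+\div F$ away from the origin. Then, for $\lambda\in\Sigma$,
\[
\||x|^d\cS_\lambda\mathcal O\|_{2d}\le C(1+|\lambda|)\big(\|\mathcal O\|_{\cT^*}+\||x|^df\|_a+\||x|^dF\|_a\big).
\]
\end{lemma}

\begin{proof}
Split $\cS_0(x,\cdot)$ with a cutoff that equals $1$ for $|y-x|\le|x|/4$ and vanishes for $|y-x|\ge|x|/2$. By \eqref{SK}, the far part has norm at most $C|x|^{-d}$ in $\cT$. The near part and its gradient are bounded by $C|x-y|^{1-d}$. Hence
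\[
|x|^d|\cS_0\mathcal O(x)|\le C\|\mathcal O\|_{\cT^*}+C\int_\Omega|x-y|^{1-d}|y|^d(|f|+|F|)\,dy.
\]
The kernel is locally in $L^{q'}$, so Young's inequality proves the case $\lambda=0$. In general $\cS_\lambda\mathcal O=\cS_0\mathcal O-\lambda\cS_\lambda\cS_0\mathcal O$. By duality, $\|\cS_0\mathcal O\|_{(2d)'}\le C\|\mathcal O\|_{\cT^*}$. Finally, $\cS_\lambda$ maps $L^{(2d)'}$ to $W^{2,(2d)'}\subset L^{2d}$, since $d\le3$.
\end{proof}

Now let $h$ be harmonic with $|\na h|\le C|x|^Q$, and take
\be\label{data}
\theta_b=\Gamma h+x_1/2.
\ee
Note that $\Gamma\le r^{-2}$, so $[\Gamma h]\le Cr$. We write the $\mathbb A$-valued unknown as $\theta=\Gamma h+w+\vartheta$, where
\begin{gather}
w=x_1/2-\Gamma\,\cG(u\cdot\na h),\label{outer}\\
\vartheta=-\cG\big(u\cdot\na(w+\vartheta)\big),\qquad u=\cS\big(\cF(\Gamma h+w+\vartheta)-\iota\div(u\otimes u)\big).\label{inner}
\end{gather}
Here $\cG$ and $\cS$ act on the $j$th component as $\cG_{\lambda^j}$ and $\cS_{\lambda^j}$. These equations are equivalent to the $\mathbb A$-valued form of \eqref{O}. In the next lemma, $\mathbf g_\lambda$ is defined with $\kappa_r$ in place of $\kappa$.

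\begin{lemma}\label{response}
Let $|\lambda^j|\le r^{-\beta}$. Let $w$ range over a fixed bounded set of $\mathbb A$-valued $W^{2,2d}$ functions equal to $x_1/2$ on $\pa\Omega$, and put $s=\pa_1w(0)\in\mathbb A$. For small $r$, the system \eqref{inner} has a unique small solution. It is holomorphic in $w$ and $\lambda^j$, and it satisfies
\be\label{small}
\|u\|_*+\|\na\vartheta\|_\infty\preceq\pp.
\ee
The right side $\mathcal N(w)$ of \eqref{outer} satisfies
\be\label{N}
\Big\|\mathcal N(w)-\frac{x_1}2-\sum_{j=0}^3(s^2)_jZ_{\lambda^j}\mathsf e_j\Big\|_{W^{2,2d}}\preceq r^{1/12},\qquad Z_\lambda=-\cG_\lambda(\mathbf g_\lambda\cdot\na h),
\ee
where $\mathsf e_0=1$. Moreover, $\|Z_\lambda\|_{W^{2,2d}}\le C(1+|\lambda|)$ and $\pa_1Z_\lambda(0)=T_h(\lambda)$.
\end{lemma}

\begin{proof}
By \eqref{basic}, for small $\|u\|_*$ the first equation in \eqref{inner} is solved by a Neumann series, and $\|\na\vartheta\|_\infty\le C\|u\|_*$. The second equation is then a contraction. This gives existence, holomorphy and \eqref{small}. Elliptic bootstrapping shows that $u$ is bounded.

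\textbf{Step 1. The flow and the salt near the electrode.} By \eqref{basic} and \eqref{small}, $\|u-\cS\cF w\|_*\preceq\pp^2$ and $\|\cS\cF(w-sx_1)\|_*\preceq\pp r^{1/2}$. By \eqref{Uw},
\[
\|\cS_\lambda\cF x_1-U\|_q=|\lambda|\|\cS_\lambda U\|_q\preceq\mm r^{1/2}.
\]
Since $\mm\le\pp$, we obtain
\be\label{uU}
\|u-sU\|_q\preceq\pp r^{1/4}.
\ee
For the exponent $a$ of Lemma \ref{weight}, scaling gives
\be\label{tail}
\||x|^d\cF\theta\|_a\le C\mm r^{1/2-\beta}[\theta].
\ee
That lemma and \eqref{cancel} therefore yield $\||x|^dU\|_{2d}\preceq\mm r^{1/2}$. By H\"older's inequality,
\be\label{Uhalf}
\||x|^{1/2}U\|_q\le\|U\|_q^{1-\frac1{2d}}\||x|^dU\|_q^{\frac1{2d}}\preceq\pp r^{1/12}.
\ee
Since $\na w=se_1+O(|x|^{1/2})$, it follows that $\|u\cdot\na(w+\vartheta)-s^2U_1\|_q\preceq\pp r^{1/12}$. Using $\cG_\lambda-\cG_0=-\lambda\cG_\lambda\cG_0$ and \eqref{Uw} once more, we get
\be\label{vt}
\|\na(\vartheta+s^2\cG_0U_1)\|_\infty\preceq\pp r^{1/12}.
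\ee

\textbf{Step 2. The total force.} Let $\|v\|_\cT\le1$. By \eqref{far} and \eqref{cancel},
\[
|\langle\cF(\Gamma h+w),v\rangle|\le C\mm r^{1/2}=C\pp\mm r^{1/4}.
\]
An integration by parts gives $-\langle\cF\cG_0U_1,x_1\tau\rangle=\int U_1\Theta_\tau$. So \eqref{far} and \eqref{vt} imply
\[
\Big|\langle\cF\vartheta,v\rangle-s^2\int_\Omega U_1\Theta_{\tau_v}\,dx\Big|\preceq\pp\mm r^{1/12}.
\]
We have $\|u\|_{q'}+\|U\|_{q'}\preceq\mm$. Thus \eqref{uU} and \eqref{Uhalf} give
\[
\Big|\langle u\otimes u,\na v\rangle-s^2\int_\Omega U_1\,U\cdot\tau_v\,dx\Big|\preceq\pp\mm r^{1/12}.
\]
Let $\mathcal D(v)=\kappa_r\cdot\tau_v$, so that $\cS_\lambda\mathcal D=\mathbf g_\lambda$. We have shown that
\[
\mathcal O=\Gamma\big(\cF(\Gamma h+w+\vartheta)-\iota\div(u\otimes u)\big)-s^2\mathcal D
\quad\text{satisfies}\quad\|\mathcal O\|_{\cT^*}\preceq r^{1/12}.
\]

\textbf{Step 3. The far field.} Lemma \ref{weight} applied to $\mathcal D$ gives $\||x|^d\mathbf g_\lambda\|_{2d}\le C(1+|\lambda|)$, which implies the statements about $Z_\lambda$. Next we apply it to $\mathcal O$. Here $\cS\mathcal O=\Gamma u-\sum(s^2)_j\mathbf g_{\lambda^j}\mathsf e_j$. Using \eqref{tail} and $\||x|^du\otimes u\|_a\le C\|u\|_q\||x|^du\|_{2d}$, we find
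\[
\||x|^d\cS\mathcal O\|_{2d}\preceq r^{1/12}+\pp\big(1+\||x|^d\cS\mathcal O\|_{2d}\big).
\]
The last term is absorbed. Since $|\na h|\le C|x|^d$, the estimate \eqref{N} follows from \eqref{Lp}.
\end{proof}

\subsection{Prescribed Resonances}
We now prove Proposition \ref{propo}.

\begin{proof}
\textbf{Step 1. The target.} Define
\[
1-T^*(\lambda)=\exp\Big(\mathsf P\Big(\frac1{1+\lambda}\Big)\Big)\prod_{k\in\cK}\frac{\lambda-ik}{1+\lambda}.
\]
By Lagrange interpolation we can choose the real polynomial $\mathsf P$ so that $T^*(0)=T^*(\infty)=0$ and $(T^*)'(ik)=-1/\alpha_k$. Then $T^*\in\mathcal A$, and the zeros of $1-T^*$ are the simple zeros $ik$. Interpolating again, we choose $T^*_\xi\in\mathcal A$, affine in $\xi$, with $T_0^*=T^*$ and $T^*_\xi(ik)=1+\xi_k/\alpha_k$.

Let $r_0$ be small and $\xi\in B$. In the region of Definition \ref{res} (I), the function $1-T^*_\xi$ has exactly one simple zero in each $\mathbb D_k$ and no other zeros. This zero is $ik+\xi_k+O(r_0^2)$. The residue of $T^*_\xi/(1-T^*_\xi)$ there is $\alpha_k+O(r_0)$. We fix $r_0$ so that the first error is less than $r_0/4$ and the second is less than $\eta/2$.

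Let $\eta'$ be small depending on $r_0$ and $\eta$. Lemma \ref{filter}, with $\kappa$ from Lemma \ref{kappa}, gives $\omega$ and an affine family $h=h_\xi$ with
\be\label{match}
|T_h(\omega\lambda)-T^*_\xi(\lambda)|\le C\eta',\qquad\lambda\in\Sigma,\quad\xi\in B.
\ee
For small $r$ this remains true with $\kappa_r$ in place of $\kappa$. We use the data \eqref{data}. All estimates below are uniform in $\xi\in B$.

\textbf{Step 2. The steady state.} Without the error term in \eqref{N}, the zeroth component of $w=\mathcal N(w)$ reduces to $s=\frac12+T_h(0)s^2$. Since $T_h(0)=O(\eta')$, this equation has a simple root $\frac12+O(\eta')$. By Cauchy's estimates, the derivative of the error term is also $\preceq r^{1/12}$. The implicit function theorem gives a real steady state $(\theta_0,u_0)$, continuous in $\xi$, with $s_0=\frac12+O(\eta')$. It is smooth by elliptic regularity.

\textbf{Step 3. There are no large eigenvalues.} Let $\lambda\in\Sigma$ with $|\lambda|\ge r^{-\beta}$, and suppose that
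\[
\theta=-\cG_\lambda(u_0\cdot\na\theta+u\cdot\na\theta_0),\qquad u=\cS_\lambda\big(\cF\theta-\iota\div(u_0\otimes u+u\otimes u_0)\big).
\]
Let $\varpi=(1+r^{-\beta/2}|x|)^{-Q}$. Then $\varpi(x)\le\varpi(y)(1+|\lambda|^{1/2}|x-y|)^Q$, so \eqref{GK} gives $\|\varpi\na\cG_\lambda f\|_\infty\le C\|\varpi f\|_q$. Also $\varpi|\na\theta_0|\le C+C\Gamma r^{\beta Q/2}\le C$, and $[\theta]\le\|\varpi\na\theta\|_\infty$. With \eqref{basic}, we obtain
\[
\|\varpi\na\theta\|_\infty\le C\big(\|u_0\|_q\|\varpi\na\theta\|_\infty+\|u\|_q\big),\qquad\|u\|_*\preceq\pp\big(\|\varpi\na\theta\|_\infty+\|u\|_*\big).
\]
Since $\|u_0\|_q\preceq\pp$, this forces $\theta=0$ and $u=0$ for small $r$.

\textbf{Step 4. The remaining spectrum.} Let $\lambda=\lambda^1\in\Sigma$ with $|\lambda|\le r^{-\beta}$. The $\mathsf e_1$ component of \eqref{inner} is linear and uniquely solvable for $(\vartheta_1,u_1)$. By \eqref{N}, the eigenvalue problem becomes
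\[
w_1=2s_0\,\pa_1w_1(0)\,Z_\lambda+\mathcal E_\lambda w_1,\qquad\|\mathcal E_\lambda\|\preceq r^{1/12},
\]
with $\mathcal E_\lambda$ holomorphic in $\lambda$. All blocks eliminated so far are holomorphically invertible. The eigenvalues, with their algebraic multiplicities, are therefore the zeros of
\[
1-2s_0\,\pa_1\big((I-\mathcal E_\lambda)^{-1}Z_\lambda\big)(0)=1-T^*_\xi(\lambda/\omega)+O(\eta')+O(r^{1/20}).
\]
For small $\eta'$ and then small $r$, Rouch\'e's theorem gives Definition \ref{res} (I). We normalize the eigenvectors by $\pa_1w_1(0)=1$. The corresponding functions $w_1$ are bounded as $r\to0$.

\textbf{Step 5. The quadratic coefficients.} Take $Y_1=\mathbf v_j$, $Y_2=\mathbf v_l$, and $\lambda^3=\omega\lambda$ with $\lambda\in\pa\mathbb D_k$. Then $(s^2)_3=2s_0s_3+2$, and \eqref{N} gives
\[
w_3=(2s_0s_3+2)Z_{\omega\lambda}+\mathcal E_{\omega\lambda}w_3+O(r^{1/20}).
\]
By \eqref{match}, it follows that
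\[
s_3=\frac{2T^*_\xi(\lambda)}{1-T^*_\xi(\lambda)}+O(\eta')+O(r^{1/20}).
\]
We integrate over $\pa\mathbb D_k$ and use \eqref{residue} and Step 1. This gives $|\alpha^k_{jl}-\alpha_k|<\eta$.
\end{proof}

\section{Small Debye Length}\label{debye}
In this last section we deduce Proposition \ref{propr} from Proposition \ref{propo}.

\begin{proof}
\textbf{Step 1. Rescaling.} Set
\[
D=\frac{2D_1D_2}{D_1+D_2},\qquad D'=D_1+D_2-D,\qquad b=\frac{D_1-D_2}{D_1+D_2},\qquad\sigma=\frac{D_1+D_2}\epsilon.
\]
Multiplying $\theta$ by a constant changes the force in \eqref{O} to $-K\epsilon(E\cdot\na\theta)E$. By Proposition \ref{propo}, this version of the Ohmic system has an $(\alpha,\eta/2)$-resonant family $\theta_b$, with a field $E=\na\Phi_0$, $\D\Phi_0=0$. For small $\delta>0$ we put $\mu=\delta^{24}$ and choose the data
\[
\gamma_1=\gamma_2=\mu^{-1}(1+\delta^2\theta_b),\qquad W=\delta^{-1}\Phi_0.
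\]
We introduce new unknowns by
\[
\frac{D_2c_1+D_1c_2}{D_1+D_2}=\mu^{-1}(1+\delta^2\theta),\qquad\rho=\delta\varrho,\qquad\Phi=\delta^{-1}\Phi_0+\delta\varphi.
\]
Thus $-\epsilon\D\varphi=\varrho$, and $\theta-\theta_b=\varrho=\varphi=0$ on $\pa\Omega$. With $\tilde E=E+\delta^2\na\varphi$, the system \eqref{np}--\eqref{nse} is exactly
\be\label{lin}
\begin{aligned}
\pa_t\theta-D\D\theta-\tfrac12Db\,\mu\delta^{-1}\D\varrho&=f\\
\mu(\pa_t\varrho-D'\D\varrho)+\sigma\varrho-\delta(D_1-D_2)\D\theta&=g\\
\pa_tu+\nu Au&=F,
\end{aligned}
\ee
where
\be\label{src}
\begin{aligned}
f&=-u\cdot\na\theta+\tfrac12D\mu\delta^{-2}\div(\varrho\tilde E)\\
g&=\sigma\epsilon\big(E\cdot\na\theta+\delta^2\div(\theta\na\varphi)\big)-\mu\,u\cdot\na\varrho+(D_1-D_2)\mu\delta^{-1}\div(\varrho\tilde E)\\
F&=-\mathbb P(K\varrho\tilde E+\iota\,u\cdot\na u).
\end{aligned}
\ee

\textbf{Step 2. The linear part.} Replace $\pa_t$ by $\lambda\in\Sigma$ and subtract the boundary data. On the eigenspace of the Dirichlet operator $-\D$ with eigenvalue $\varkappa$, the first two equations in \eqref{lin} have determinant
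\[
\mathsf d=\sigma(\lambda+D\varkappa)+\mu(\lambda+D_1\varkappa)(\lambda+D_2\varkappa).
\]
Because $D$ lies between $D_1$ and $D_2$, the quotient $(\lambda+D_1\varkappa)(\lambda+D_2\varkappa)/(\lambda+D\varkappa)$ belongs to $\Sigma$. Its modulus is comparable to $\zeta=|\lambda|+\varkappa$. Hence $|\mathsf d|\ge\zeta(1+\mu\zeta)/C$. By Cramer's rule, the Fourier coefficients satisfy
\[
\Big|\theta-\frac f{\lambda+D\varkappa}\Big|\le C\frac{\mu\delta^{-1}(|f|+|g|)}{1+\mu\zeta},\qquad
|\varrho|\le C\frac{|g|+\delta|f|}{1+\mu\zeta},\qquad
\Big|\varrho-\frac g\sigma\Big|\le C\frac{\mu\zeta|g|+\delta|f|}{1+\mu\zeta}.
\]
Since $\mu^{1/8}=\delta^3$, the spectral theorem gives
\be\label{sym}
\begin{aligned}
\|\theta-\cG_\lambda f\|_{H^{7/4}}&\le C\delta^2(\|f\|_2+\|g\|_2)\\
\|\varrho\|_2+\mu^{7/8}\|\varrho\|_{H^{7/4}}&\le C(\|g\|_2+\delta\|f\|_2)\\
\|\varrho-g/\sigma\|_{H^{-1/4}}&\le C\delta(1+|\lambda|)(\|f\|_2+\|g\|_2).
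\end{aligned}
\ee
Let $V_-$ be the dual of the domain of $A^{1/4}$. The projection $\mathbb P$ maps $L^{3/2}$ and $H^{-1/4}$ boundedly into $V_-$. We also have
\be\label{decay}
\|\cG_\lambda f\|_{H^{7/4}}\le C(1+|\lambda|)^{-1/8}\|f\|_2,\qquad\|\cS_\lambda F\|_V\le C(1+|\lambda|)^{-1/4}\|F\|_{V_-}.
\ee

\textbf{Step 3. Convergence.} We take the sources $Z=(f,g,F)\in L^2\times L^2\times V_-$ as unknowns. Solving \eqref{lin} and substituting in \eqref{src}, we write the $\mathbb A$-valued problem of Section \ref{ohm} as $Z=\mathcal N_\delta(Z)$. The map $\mathcal N_\delta$ is quadratic in $Z$ and holomorphic in the $\lambda^j$. Sobolev embeddings give
\begin{gather*}
\|u\cdot\na\theta\|_2\le C\|u\|_V\|\theta\|_{H^{7/4}},\qquad\|\div(\theta\na\varphi)\|_2\le C\|\theta\|_{H^{7/4}}\|\varrho\|_2,\\
\|u\cdot\na\varrho\|_2+\|\div(\varrho\tilde E)\|_2\le C(1+\|u\|_V+\|\varrho\|_2)\|\varrho\|_{H^{7/4}},\\
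\|\varrho\na\varphi\|_{3/2}\le C\|\varrho\|_2^2,\qquad\|u\cdot\na u\|_{3/2}\le C\|u\|_V^2.
\end{gather*}
By \eqref{sym}, every term in \eqref{src} that carries a factor of $\mu$ or $\delta$ is $O(\delta)$ for bounded $Z$, uniformly in $\lambda^j\in\Sigma$. Therefore $\mathcal N_\delta\to\mathcal N_0$ uniformly for bounded $Z$, bounded $\lambda^j$ and $\xi\in B$, where
\[
\mathcal N_0(Z)=\big(-u\cdot\na\theta,\ \sigma\epsilon E\cdot\na\theta,\ -\mathbb P(K\sigma^{-1}gE+\iota\,u\cdot\na u)\big),\qquad\theta=\theta_b+\cG f,\quad u=\cS F.
\]
After $g$ is eliminated, the equation $Z=\mathcal N_0(Z)$ is the Ohmic system.

\textbf{Step 4. Persistence of the resonances.} Zero is not an eigenvalue at the Ohmic steady states. The implicit function theorem therefore gives steady states for small $\delta$, continuous in $\xi\in B$, whose sources converge as $\delta\to0$. They are smooth by elliptic regularity. Their concentrations are positive, since $\theta$ is bounded and $\|\varrho\|_\infty\le C\mu^{-7/8}$.

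Let $L_\delta(\lambda)$ be the compact linear operator by which $\mathcal N_\delta$ acts on the $\mathsf e_1$ component at this steady state. The eigenvalues of $\mathcal L$ in $\Sigma$, with multiplicities, are the characteristic values of $I-L_\delta(\lambda)$. By \eqref{sym} and \eqref{decay}, all entries of the $3\times3$ block matrix $L_\delta(\lambda)$ are $O(\delta+|\lambda|^{-1/8})$, except for the entry taking $g$ to $F$, which is bounded. Hence $L_\delta(\lambda)^2$ is small, and there are no eigenvalues in $\Sigma$ outside a bounded set independent of $\delta$.

On bounded sets, $L_\delta\to L_0$ in norm. By the operator version of Rouch\'e's theorem \cite{gs}, the total multiplicity of characteristic values inside a contour is unchanged by such a small holomorphic perturbation. So Definition \ref{res} (I) holds for small $\delta$, and the eigenvalues converge. The suitably normalized null vectors converge as well.

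It follows that the $\mathsf e_3$ component of $Z$ converges uniformly for $\lambda^3\in\omega\,\pa\mathbb D_k$. By \eqref{residue}, its residue is $2\omega\alpha^k_{jl}$ times the null vector associated with $\mathbf v_k$. Thus the coefficients $\alpha^k_{jl}$ converge, uniformly in $\xi\in B$, and Definition \ref{res} (II) holds for small $\delta$. This proves Proposition \ref{propr}, and with it Theorem \ref{thm1}.
\end{proof}

\end{document}
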